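\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmdef}[thm]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Ob}{\mathcal Ob}
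\newcommand{\git}{/\!\!/}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\at}{\mathrm{at}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\title[A direct construction of DT invariants via Kirwan blowups]{A Direct Construction of Generalized Donaldson--Thomas Invariants via Kirwan Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem, Li and Savvas constructed a virtual cycle on a Kirwan-type blowup of the moduli stack of semistable sheaves on a Calabi--Yau threefold, and proved that its degree is deformation invariant. We give a short proof of their theorem. The obstruction sheaf and its obstruction class are given by a global formula, so no gluing data have to be constructed. The local models come from an algebraic Chern--Simons form, so neither derived geometry nor d-critical structures are needed.
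\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}
Let $W$ be a smooth polarized projective threefold with trivial canonical bundle, and let $\gamma\in H^*(W,\mathbb Q)$. Let $\cM$ be the stack of Gieseker semistable sheaves on $W$ with Chern character $\gamma$, rigidified by the scalar automorphisms, and let $\cM^s$ be its stable locus. When $\cM=\cM^s$, Thomas \cite{Tho} defined the Donaldson--Thomas (DT) invariant as the degree of a virtual cycle. In the presence of strictly semistable sheaves, Joyce and Song \cite{JS} defined invariants from Behrend's constructible function \cite{Beh}.

Kiem, Li and Savvas \cite{KLS} found a definition by virtual cycles in this case too. They adapted Kirwan's partial desingularization \cite{Kir} to singular quotients, obtaining the \emph{intrinsic stabilizer reduction} $\tilde\cM\to\cM$, and proved the following.

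\begin{thm}[Kiem--Li--Savvas]\label{main}
The stack $\tilde\cM$ is proper and Deligne--Mumford, it depends only on $\cM$, and $\tilde\cM\to\cM$ is an isomorphism over $\cM^s$. It carries a canonical semi-perfect obstruction theory of virtual dimension zero which restricts to the usual one on $\cM^s$. The number
\[
\mathrm{DT}_\gamma(W)=\deg\,[\tilde\cM]^{\vir}
\]
is locally constant in smooth polarized families of Calabi--Yau threefolds.
\end{thm}

Their proof starts from the shifted symplectic structure of \cite{PTVV} and the d-critical structure it induces \cite{BBBBJ,Joy}. It carries local charts and their comparison maps through an alternating sequence of blowups and slices, and then verifies a cocycle condition. For families the construction is repeated with charts from derived geometry.

We give a proof of Theorem~\ref{main} which needs none of these steps. Its inputs are the GIT construction of $\cM$, Luna's slice theorem, classical deformation theory of sheaves, Serre duality, and the virtual cycle of Chang and Li \cite{CL}. The same argument gives the virtual cycle for an arbitrary d-critical GIT quotient, as in \cite[Section~6]{KLS}; see Example~\ref{dcrit} and Theorem~\ref{general}.

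\subsection{Sketch of the construction}
Write $\cM=[X/G]$, with $X$ cut out by an ideal $I$ in a smooth $G$-scheme $P$. Let $\tilde P\to P$ be Kirwan's sequence of blowups. Elementary modifications along the exceptional divisors give an exact functor $F\mapsto\tilde F$ from equivariant bundles on $P$ to equivariant bundles on $\tilde P$. If $X$ is the zero locus of a section $s$, then $\tilde\cM=[\tilde X/G]$, where $\tilde X$ is the zero locus of $\tilde s$. The proof has three steps.

First, Serre duality pairs the obstruction class of the universal sheaf with its Atiyah class. This gives a global section
\[
\theta\in\Gamma(X,\,I/I^2\otimes\Omega_X),
\]
which is the only structure on $\cM$ that we keep.

Second, the forms in $\tilde{\Omega_P}$ which vanish along the orbits make up a vector bundle $\Phi$ of rank $\dim P-\dim G$. Locally we lift $\theta$ to an invariant $1$-form $\omega$ on $P$, and we write $\Omega_X$ as the cokernel of a bundle map $a$ into $\Omega_P|_X$. The obstruction sheaf is
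\[
\Ob=\Phi|_{\tilde X}\big/(\im\tilde a+\im\nabla\tilde\omega),
\]
and the obstruction class is the class of $\tilde\omega$. They are independent of $a$ and $\omega$ because $F\mapsto\tilde F$ is a functor. The form $\omega$ need not cut out $X$, so we can stay inside a single $P$.

Third, one must check a local property: near each point, for one presentation, $\omega$ can be chosen to be almost closed, to vanish along the orbits, and to cut out $X$. An algebraic version of the holomorphic Chern--Simons $1$-form has these properties.

We work over a base throughout, so deformation invariance needs no second construction.

\subsection{Relation to earlier work}
The stack $\tilde\cM$ and the modification $F\mapsto\tilde F$ are from \cite{KLS}, which builds on the intrinsic blowup of Kiem and Li \cite{KL}. So is the idea of reducing the obstruction bundle by the map to $\fg^\vee$. The three lemmas of Section~\ref{s:local} have counterparts in \cite[Section~5]{KLS}; we prove them here, and use no result of that paper. Savvas \cite{Sav} extended the construction to complexes. Hekking, Rydh and Savvas \cite{HRS} recovered it from derived blowups. Both papers rely on shifted symplectic geometry. We do not treat complexes, or general shifted symplectic stacks over a base.

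Describing an obstruction theory by a sheaf and a universal class goes back to Li and Tian \cite{LT}. Our $\theta$ is a first-order analogue of Joyce's section $f+I^2$ \cite{Joy}, and it takes the place of the $\Omega$-equivalence of \cite{KLS}. Almost closed forms were introduced by Behrend \cite{Beh}. The Chern--Simons form is that of \cite{Tho,JS}. We write it with superconnections, in the manner of Block \cite{Blo}, and we replace the Dolbeault complex by the de Rham complex of a Jouanolou torsor \cite{Jou}, as in \cite{FHK}. Toda \cite{Tod} obtained analytic critical charts for $\cM$ by gauge theory on resolutions.

\subsection{Outline of the paper}
Section~\ref{s:red} defines $\tilde\cM$. Section~\ref{s:obs} describes obstruction theories by tensors, and Section~\ref{s:local} contains the local calculations. Section~\ref{s:global} constructs the obstruction theory of $\tilde\cM$ from $\theta$. Section~\ref{s:dt} constructs $\theta$ for sheaves, and Section~\ref{s:def} deduces deformation invariance.

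\subsection{Notation and conventions}
\begin{itemize}
\item[--] The base $C$ is $\Spec\bC$ or a smooth affine complex curve. Schemes and stacks are of finite type over $C$. Products, smoothness, dimensions, tangent spaces and differentials are relative to $C$.
\item[--] $G$ and $H$ are complex reductive groups acting over $C$, with Lie algebras $\fg$ and $\fh$. Where a group acts, sheaves and maps are equivariant and sections are invariant, unless we say otherwise.
\item[--] A $1$-form is \emph{horizontal} if it is killed by the map $\sigma\colon\Omega_P\to\fg^\vee\otimes\cO_P$ dual to the action.
\item[--] $Z(s)$ is the zero scheme of a section $s$ of a bundle $F$ on a smooth scheme $P$. If $s$ vanishes on $X\subset P$, its derivative is $\nabla s\colon T_P|_X\to F|_X$.
\item[--] Suppose good quotients exist. An open set is \emph{saturated} if it is pulled back from the quotient. A morphism is \emph{strongly \'etale} if it is pulled back from an \'etale morphism of the quotients.
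\end{itemize}

\section{Intrinsic Stabilizer Reduction}\label{s:red}

This section defines $\tilde\cM$ in terms of a presentation of $\cM$. Independence of the presentation is proved in Section~\ref{s:global}, together with that of the obstruction theory.

\subsection{Kirwan blowups of smooth stacks}

\begin{defi}
An \emph{ambient stack} is a quotient $\cP=[P/G]$, where $P$ is smooth and has a good quotient $q\colon P\to P\git G$ with $P\git G$ quasi-projective. A \emph{presentation} of a stack $\cM$ is an isomorphism $\cM\cong[X/G]$, where $X$ is an invariant closed subscheme of such a $P$.
\end{defi}

On these stacks, ``locally'' means on a strongly \'etale cover. Locally $P$ is affine. Taking invariant sections is then exact, so maps from vector bundles lift along surjections of coherent sheaves. We use this freely, along with two results of Luna \cite{Lun} (see also \cite{Dre}).
\begin{enumerate}
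\item[(L1)] Let $x\in P$ have closed orbit and stabilizer $H$. There is a smooth affine $H$-invariant slice $S\ni x$, with strongly \'etale maps $[P/G]\leftarrow[S/H]\to[V/H]$, where $V$ is the trivial vector bundle over $C$ with fibre $T_xS$. After shrinking $S$, a given bundle $F$ becomes isomorphic to $\cO_S\otimes F|_x$.
\item[(L2)] Suppose a map of smooth affine $G$-schemes is \'etale at $x$, and sends the closed orbit $Gx$ isomorphically onto a closed orbit. Then it is strongly \'etale on a saturated neighbourhood of $x$.
\end{enumerate}

Suppose all stabilizers in $P$ have dimension at most $d$, where $d\geq1$. Let $Z\subset P$ be the locus where the dimension equals $d$. In the linear model $[V/H]$ it is empty if $\dim H<d$. If $\dim H=d$, write $V=V^{\fix}\oplus V^{\mv}$, where $V^{\fix}$ is the part fixed by the identity component $H^0$. Then $Z=V^{\fix}$. Hence $Z$ is closed and smooth.

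The \emph{Kirwan blowup} $\pi\colon\hat P\to P$ is the open subset of $\Proj\bigoplus_n I_Z^n$ where some local section of $(q_*I_Z^n)^G$ with $n>0$ is nonzero. It is smooth, and it has the good quotient $\Proj\bigoplus_n(q_*I_Z^n)^G$, which is projective over $P\git G$. This is the description of Kirwan's semistable locus in \cite{ER}; see also \cite{Rei}. We write $E$ for the exceptional divisor and $\xi$ for a local equation of $E$.

In the linear model, take coordinates $y_j$ on $V^{\fix}$ and $x_i$ on $V^{\mv}$. A standard chart of the blowup has coordinates
\begin{equation}\label{coords}
y_j,\qquad \xi=x_1,\qquad u_i=x_i/x_1\quad(i>1).
\end{equation}
For an $H$-invariant homogeneous polynomial $p$ of degree $m>0$ on $V^{\mv}$, let $\hat V_p$ be the open set where $p/\xi^m$ is a unit. These sets are saturated and cover $\hat V$. A line in $V^{\mv}$ which is preserved by $H^0$ and on which $p\neq0$ would be fixed pointwise, so there is no such line. Thus all stabilizers in $\hat P$ have dimension less than $d$.

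Performing this step for $d=\dim G,\dots,1$ gives Kirwan's partial desingularization $\tilde P\to P$, on which $G$ has finite stabilizers. The complement $P^\circ\subset\tilde P$ of all the exceptional divisors is dense, and is identified with an open subset of $P$. The stack $\tilde\cP=[\tilde P/G]$ depends only on $\cP$. Its construction commutes with strongly \'etale base change and, by the linear model, with restriction to fibres over $C$.

\subsection{Transforms of bundles}
Let $F$ be a bundle on $P$. The vectors fixed by the identity components of the stabilizers form a subbundle $F^{\fix}\subset F|_Z$. Following \cite{KLS}, set
\[
\hat F=\{f\in\pi^*F:\ f|_E\in\pi^*F^{\fix}\}.
\]
In the linear model, $F=\cO\otimes F_0$ for a representation $F_0$, and
\[
\hat F=(\cO\otimes F_0^{\fix})\oplus(\cO(-E)\otimes F_0^{\mv}).
\]
So $\hat F$ is a bundle. The functor $F\mapsto\hat F$ is additive, and it is exact because short exact sequences of bundles split locally. Since $\hat\cO=\cO$, a section $s$ of $F$ gives a section $\hat s$ of $\hat F$. We denote the composite of these functors along $\tilde P\to P$ by $F\mapsto\tilde F$, and call it the \emph{transform}.

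\subsection{The reduction of a closed substack}
Let $\cM=[X/G]$ be a presentation. Locally $X=Z(s)$ for a section $s$ of a bundle. We define
\[
\hat X=Z(\hat s)\subset\hat P,\qquad \tilde X=Z(\tilde s)\subset\tilde P,\qquad \tilde\cM=[\tilde X/G].
\]
Any section $s'$ vanishing on $X$ is locally of the form $b(s)$ for a bundle map $b$, and then $\hat{s'}=\hat b(\hat s)$. So $\hat X$ and $\tilde X$ do not depend on $s$, and are defined globally.

On a slice we may take for $s$ the section given by any finite-dimensional subrepresentation generating the ideal $I$ of $X$. It follows that the ideal of $\hat X$ is generated by $\pi^{-1}I^{\fix}$ and $\xi^{-1}\pi^{-1}I^{\mv}$. This is the definition in \cite{KLS}, so $\tilde\cM$ is their intrinsic stabilizer reduction.

Since $\tilde s$ maps to the pullback of $s$, there is a morphism $\tilde\cM\to\cM$. Let $\cM^s$ be the locus of closed orbits with finite stabilizer.

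\begin{prop}\label{proper}
The stack $\tilde\cM$ is Deligne--Mumford and proper over $X\git G$. The morphism $\tilde\cM\to\cM$ is an isomorphism over $\cM^s$.
\end{prop}

\begin{proof}
By (L1), the map $\tilde\cM\to\tilde X\git G$ is locally $[U/H]\to U/H$ with $H$ finite, so it is proper. The scheme $\tilde X\git G$ is closed in $\tilde P\git G$, hence projective over $X\git G$. The stable locus of $P$ is saturated and misses all the centres, so nothing is changed over it.
\end{proof}

\section{Obstruction Tensors}\label{s:obs}

We now recall semi-perfect obstruction theories, and describe the structure on $\cM$ from which we will build one.

\subsection{Semi-perfect obstruction theories}
A \emph{semi-perfect obstruction theory} \cite[Definition~3.1]{CL} on a Deligne--Mumford stack consists of perfect obstruction theories $E_\alpha\to L_{U_\alpha}^{\geq-1}$, in the sense of \cite{BF}, on an \'etale cover $\{U_\alpha\}$, and descent data for the sheaves $h^1(E_\alpha^\vee)$. The descent data must identify the obstruction classes attached to small extensions of local Artinian schemes.

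\begin{thm}[{\cite[Definition-Theorem~3.7 and Proposition~3.8]{CL}}]\label{CL}
Let $\cN$ be a Deligne--Mumford stack, proper over $C$, with a semi-perfect obstruction theory of relative virtual dimension zero. It has a virtual cycle $[\cN]^{\vir}$, of dimension $0$ if $C$ is a point and $1$ if $C$ is a curve. For $c\in C$, the restricted theory on $\cN_c$ satisfies $c^![\cN]^{\vir}=[\cN_c]^{\vir}$.
\end{thm}

For a coherent sheaf $\cB$ on a scheme or Deligne--Mumford stack $U$, put $T_1(U,\cB)=h^{-1}(L_U\otimes^L\cB)$. If $U$ is cut out by an ideal $I$ in a smooth $V$, then
\begin{equation}\label{T1}
T_1(U,\cB)=\ker\big(d\otimes1\colon I/I^2\otimes\cB\longrightarrow\Omega_V\otimes\cB\big).
\end{equation}
Sections of $T_1$ pull back along a morphism $U'\to U$. The pullback is computed from \eqref{T1} using any extension of the morphism to the first-order neighbourhoods.

If $U=Z(s)$ for a section $s$ of a bundle $F$ on $V$, then $s\in IF$ has a class $[s]$ in $I/I^2\otimes\coker\nabla s$. By \eqref{T1} it lies in $T_1(U,\coker\nabla s)$.

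\begin{defi}
An \emph{obstruction tensor} on a Deligne--Mumford stack $\cN$ is a coherent sheaf $\Ob$ with a section $\theta$ of $T_1(\cN,\Ob)$, such that the pair $(\Ob,\theta)$ is \'etale locally isomorphic to a pair $(\coker\nabla s,[s])$ as above with $\operatorname{rank}F=\dim V$.
\end{defi}

\begin{lem}\label{tensor}
An obstruction tensor gives a semi-perfect obstruction theory of virtual dimension zero, with obstruction sheaf $\Ob$ and with obstruction classes determined by $\theta$.
\end{lem}

\begin{proof}
Each local model gives the perfect obstruction theory
\[
[F^\vee|_U\to\Omega_V|_U]\longrightarrow[I/I^2\to\Omega_V|_U],
\]
with obstruction sheaf $\coker\nabla s$. The isomorphisms with $\Ob$ give descent data.

Let $g\colon\Delta\to U$ be given, and let $\Delta\subset\bar\Delta$ be a small extension with ideal $J$. Choose an extension $\bar g\colon\bar\Delta\to V$. The canonical obstruction $o\in\Ext^1(g^*L_U,J)$ is represented by $\bar g^*\colon g^*(I/I^2)\to J$. So its image in $J\otimes\coker\nabla s$ is $(\bar g^*\otimes1)[s]$. This is the image of $\theta$ under $h^{-1}(o\otimes1)$, which does not involve the local model.
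\end{proof}

\subsection{Critical tensors}
For $U\subset V$ as above and $\omega\in I\Omega_V$, let $[\omega]$ be the class of $\omega$ in $I/I^2\otimes\Omega_U$. We call $\omega$ \emph{almost closed} if $\nabla\omega\colon T_V|_U\to\Omega_V|_U$ is symmetric. The image of $\nabla\omega$ is then spanned by the differentials of the coefficients of $\omega$. Hence $[\omega]$ lies in $T_1(U,\Omega_U)$, and if $U=Z(\omega)$ then $\coker\nabla\omega=\Omega_U$.

\begin{defi}\label{critical}
Let $\cM$ be a stack admitting a presentation. A \emph{critical tensor} on $\cM$ assigns a section $\theta_U$ of $T_1(U,\Omega_U)$ to each scheme $U\to\cM$, compatibly with pullback, in such a way that every closed point lies in the image of a chart. A \emph{chart} consists of a smooth affine $H$-scheme $S$, an invariant, horizontal, almost closed $1$-form $\omega$ on $S$ with zero scheme $U$, and a strongly \'etale map $[U/H]\to\cM$ such that $\theta_U=[\omega]$.
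\end{defi}

By descent, it is enough to give $\theta_U$ for smooth maps $U\to\cM$.

Charts will be found on \emph{minimal slices}, defined as follows. Let $x\in X$ have closed orbit and stabilizer $H$. Take a slice $S_0$ as in (L1) and put $U=S_0\cap X$. Choose a subrepresentation of the ideal of $U$ which maps isomorphically onto $\ker(\Omega_{S_0}|_x\to\Omega_U|_x)$, and let $S\subset S_0$ be its zero scheme. After shrinking to a saturated neighbourhood of $x$, the scheme $S$ is smooth and affine, $U\subset S$, and $T_xU=T_xS$.

\begin{exam}\label{dcrit}
Let $C$ be a point and let $\cM$ have a d-critical structure. For $U\to\cM$ smooth and $U\subset V$, it is given by a class $f+I^2$ with $df\in I\Omega_V$. Put $\theta_U=[df]$. This is well defined because $d(I^2)$ maps to zero in $I/I^2\otimes\Omega_U$. On a minimal slice we can choose $f$ invariant. When $T_xU=T_xS$, every representative $f$ satisfies $U=Z(df)$ near $x$, by \cite[Proposition~2.7]{Joy}. So $\theta$ is a critical tensor. This example is not used in the proof of Theorem~\ref{main}.
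\end{exam}

\section{Local Calculations}\label{s:local}

We need three properties of the transform. They hold for any presentation and do not involve a critical tensor.

\subsection{Restrictions and derivatives}

\begin{lem}\label{derivative}
Let $F$ and $F'$ be bundles on $P$.
\begin{enumerate}
\item If $b\colon F\to F'$ vanishes on $X$, then $\tilde b$ vanishes on $\tilde X$. Hence a map $F|_X\to F'|_X$ has a well-defined transform $\tilde F|_{\tilde X}\to\tilde{F'}|_{\tilde X}$, compatibly with composition.
\item If a section $s$ of $F$ vanishes on $X$, then $\tilde{\nabla s}$ factors through $\nabla\tilde s$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction it suffices to treat one blowup.

(1) Locally $X=Z(s_0)$ for a section $s_0$ of a bundle $F_0$, and $b=b_0(s_0\otimes-)$ for some $b_0\colon F_0\otimes F\to F'$. A tensor product of fixed vectors is fixed, so $\hat{F_0}\otimes\hat F\subset\hat{F_0\otimes F}$. Thus $\hat b=\hat{b_0}(\hat{s_0}\otimes-)$, which vanishes on $\hat X$. The transform of a map defined on $X$ is obtained by lifting it locally to $P$.

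(2) In this paragraph $v$, $w$ and $f$ are local sections which need not be invariant. The bundle $\hat F$ is generated by the sections $\pi^*f$ with $f|_Z\in F^{\fix}$ and the sections $\xi\pi^*f$ with $f$ arbitrary. The same holds for $\hat{T_P}$.

If $v|_Z\in T_P^{\fix}$, then at each $z\in Z$ the field $v$ is tangent to the fixed locus $P^R\subset Z$, where $R$ is the identity component of the stabilizer of $z$. So $v$ lifts to a vector field on $\hat P$ tangent to $E$. So does $\xi\pi^*v$ for any $v$, as one sees in blowup coordinates. Hence $\hat{T_P}\subset T_{\hat P}$, and its sections are tangent to $E$.

Locally we can choose an invariant connection $D$ on $F$. We claim that its pullback satisfies $D_w\hat F\subset\hat F$ for $w\in\hat{T_P}$. The sections $D_w(\xi\pi^*f)$ and $D_{\xi\pi^*v}(\pi^*f)$ lie in $\xi\pi^*F\subset\hat F$. It remains to consider $D_vf$ with $v|_Z$ and $f|_Z$ fixed. Its value at $z$ is fixed, because $v$ is tangent to $P^R$ there and the restriction of $D$ to $P^R$ commutes with $R$. This proves the claim.

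The map $Ds\colon T_P\to F$ extends $\nabla s$, and its transform is $w\mapsto D_w\hat s$. Write $\hat s=\sum s_ie_i$ in a frame of $\hat F$. The $s_i$ vanish on $\hat X$, so by the claim $D_w\hat s=\sum w(s_i)e_i$ on $\hat X$. Therefore $\hat{\nabla s}$ is the composite of $\hat{T_P}|_{\hat X}\to T_{\hat P}|_{\hat X}$ with $\nabla\hat s$.
\end{proof}

\subsection{Total spaces}

\begin{lem}\label{total}
Let $[P'/G]$ be an ambient stack, $N$ a bundle on $P'$, and $\varphi\colon P=\Tot(N)\to P'$ its total space. Let $X\subset P$ be the image of $X'\subset P'$ under the zero section. Then $\Tot(\tilde N)$ is an open neighbourhood of $\tilde X$ in $\tilde P$, and $\tilde X$ is the image of $\tilde{X'}$ under its zero section. On this neighbourhood, transforms commute with pullback from $P'$.
\end{lem}

\begin{proof}
If $X'=Z(s')$, then $X=Z(\varphi^*s',\tau)$, where $\tau$ is the tautological section of $\varphi^*N$. Consider one blowup in the linear model $P'=V$, $P=V\oplus N_0$. Let $z$ and $w$ be coordinates on $N_0^{\fix}$ and $N_0^{\mv}$. Then $\hat\tau=(z,w/\xi)$.

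Take the union of the sets $\hat P_p$ for which $p$ is a polynomial on $V^{\mv}$ alone. It is saturated, and it is a vector bundle over $\hat V$ with fibre coordinates $(z,w/\xi)$. So it equals $\Tot(\hat N)$, with tautological section $\hat\tau$. Its exceptional divisor is pulled back from $\hat V$, so transforms commute with pullback on it. It contains $Z(\hat\tau)$, because at a point with $w/\xi=0$ the value of $p/\xi^m$ depends only on $p|_{V^{\mv}}$. Now iterate.
\end{proof}

\subsection{Horizontal forms}
Write $\tilde\Omega$ for the transform of $\Omega_P$. It is a subsheaf of $\Omega_{\tilde P}$. Let
\[
\Phi=\ker\big(\sigma\colon\tilde\Omega\longrightarrow\fg^\vee\otimes\cO_{\tilde P}\big).
\]
Over the dense open set $P^\circ$ the map $\sigma$ is surjective, so $\Phi$ has rank $\dim\cP$.

Suppose $G=G'\times G''$ and $\varphi\colon P\to P'$ is a $G'$-equivariant $G''$-torsor, so that $[P/G]=[P'/G']$. The forms which are horizontal for $G''$ make up the subbundle $\varphi^*\Omega_{P'}$. By exactness, $\tilde\varphi^*\tilde\Omega'$ is a subbundle of $\tilde\Omega$. It contains $\Phi$ over $P^\circ$, and hence everywhere. Thus
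\begin{equation}\label{torsor}
\Phi=\tilde\varphi^*\Phi'\subset\tilde\varphi^*\tilde\Omega'\subset\tilde\Omega.
\end{equation}
Any two ways of writing $\cP$ as a quotient are related by two such torsors, through their fibre product over $\cP$.

\begin{lem}\label{Phi}
$\Phi$ is a subbundle of $\tilde\Omega$.
\end{lem}

\begin{proof}
We use induction on the maximal stabilizer dimension $d$. If $d=0$ then $\sigma$ is surjective. Otherwise, by (L1) and \eqref{torsor}, we may assume that $P=V$ and $G=H$ with $\dim H=d$, and work over one of the sets $\hat V_p$.

Let $A_0\subset\Omega_{\hat V}$ be spanned by the $dy_j$, and let $A\subset\Omega_{\hat V}$ be the pullback of the cotangent bundle of $\bP(V^{\mv})$. In the coordinates \eqref{coords}, $A$ has the frame $du_i$, and $\hat{\Omega_V}$ has the frame $dy_j,\ \xi\,d\xi,\ \xi^2du_i$. Moreover $dp/p\equiv m\,d\xi/\xi$ modulo $A$. Hence there are equivariant decompositions
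\[
\Omega_{\hat V}=A_0\oplus\cO(-E)\frac{dp}{p}\oplus A,\qquad
\hat{\Omega_V}=A_0\oplus\cO(-2E)\frac{dp}{p}\oplus A(-2E).
\]
In each, the first two summands are horizontal, because $y_j$ and $p$ are $H^0$-invariant.

Let $A'$ be the transform of $A$ along the remaining blowups. By the inductive hypothesis for $\hat V_p$ and the first decomposition, the horizontal forms in $A'$ are a subbundle. The invariant $p$ trivializes $\cO(-mE)$, so connected stabilizers act trivially on $\cO(E)$ and on its pullbacks. The transform of $A(-2E)$ is therefore $A'(-2E)$, and the horizontal forms in it are again a subbundle. The second decomposition now gives the lemma.
\end{proof}

\section{Obstruction Theory of the Intrinsic Stabilizer Reduction}\label{s:global}

Throughout this section $\theta$ is a critical tensor on $\cM$. We write down the obstruction tensor of $\tilde\cM$, show that it is independent of the presentation, and then check its local form on a chart.

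\subsection{The global formula}
Fix a presentation $X\subset P$, and let $I$ and $\tilde I$ be the ideals of $X$ and $\tilde X$. The section $\theta_X$ is invariant, since $G$ acts by automorphisms of $X$ over $\cM$. Locally, choose
\begin{itemize}
\item[--] an invariant form $\omega\in I\Omega_P$ with $[\omega]=\theta_X$, and
\item[--] a bundle $F$ on $P$ and a map $a\colon F|_X\to\Omega_P|_X$ with cokernel $\Omega_X$.
\end{itemize}
By Lemma~\ref{derivative}(1), $\tilde a$ is defined and $\tilde\omega$ vanishes on $\tilde X$. Put
\begin{equation}\label{formula}
\cK=\im\tilde a+\im\nabla\tilde\omega\subset\tilde\Omega|_{\tilde X},\qquad
\cB=\tilde\Omega|_{\tilde X}/\cK.
\end{equation}
Let $\tilde\theta$ be the class of $\tilde\omega$ in $\tilde I/\tilde I^2\otimes\cB$. It lies in $T_1(\tilde\cM,\cB)$, because $\cK$ contains the image of $\nabla\tilde\omega$.

\begin{lem}\label{welldef}
$\cK$ and $\tilde\theta$ do not depend on $a$ or $\omega$. They are therefore defined globally.
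\end{lem}

\begin{proof}
Two choices of $a$ locally factor through each other, so $\im\tilde a$ is independent of $a$. We may thus take $a$ to be the restriction of a map $F\to\Omega_P$ with image $\cJ=\ker(\Omega_P\to\Omega_X)$.

We have $I/I^2\otimes\Omega_X=I\Omega_P/I\cJ$. So two choices of $\omega$ differ by $a(t)$ for an invariant section $t$ of $IF$. Their transforms differ by $\tilde a(\tilde t)$, where $\tilde t\in\tilde I\tilde F$. The derivative of this difference is $\tilde a\circ\nabla\tilde t$, so $\cK$ is unchanged. Its class in $\tilde I/\tilde I^2\otimes\cB$ is zero, so $\tilde\theta$ is unchanged.
\end{proof}

If $\cK\subset\Phi|_{\tilde X}$, we put $\Ob=\Phi|_{\tilde X}/\cK$. By Lemma~\ref{Phi} this is locally a direct summand of $\cB$, so $T_1(\tilde\cM,\Ob)$ is a subsheaf of $T_1(\tilde\cM,\cB)$. We will show that
\begin{equation}\label{star}
\cK\subset\Phi|_{\tilde X}\qquad\text{and}\qquad\tilde\theta\in T_1(\tilde\cM,\Ob).
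\end{equation}

\subsection{Change of presentation}

\begin{prop}\label{indep}
Two presentations of $\cM$ give canonically isomorphic stacks $\tilde\cM$ over $\cM$. If \eqref{star} holds for one of them, then it holds for the other, and the pairs $(\Ob,\tilde\theta)$ are canonically isomorphic.
\end{prop}

\begin{proof}
We first compare presentations $X\subset P$ and $X'\subset P'$ related by a map $\varphi\colon P\to P'$ of one of two kinds.

\emph{Case 1: $\varphi$ is a torsor as in \eqref{torsor}, and $X=\varphi^{-1}X'$.} The ambient stacks coincide, and so do the reductions. We may pull back $a$ and $\omega$ from $P'$. Then $\Phi$, $\cK$ and $\tilde\omega$ are the pullbacks of $\Phi'$, $\cK'$ and $\tilde\omega'$, inside the subbundle $\tilde\varphi^*\tilde\Omega'$. The assertions follow.

\emph{Case 2: the groups are equal, and $\varphi$ is smooth and maps $X$ isomorphically to $X'$.} We show that $\varphi$ lifts to a map $\tilde\varphi$ from a neighbourhood of $\tilde X$ to $\tilde{P'}$, and that $\tilde\varphi$ and pullback of forms give the required isomorphisms. Both are determined by their restrictions to a dense open set, so we may work locally.

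Let $x\in X$ have closed orbit. By (L1), there is locally a bundle $N$ on $P'$ with $\varphi^*N|_{Gx}\cong T_{P/P'}|_{Gx}$. Since $X\to P'$ is an embedding, $d\colon I\to\Omega_{P/P'}|_{Gx}$ is surjective. So the map $\varphi^*N^\vee\to\Omega_{P/P'}|_{Gx}$ lifts to $I$. The lift defines a map $\psi\colon P\to\Tot(N)$ over $P'$ which is \'etale at $x$ and identifies $X$ with $X'$ in the zero section. After shrinking, $\psi$ is strongly \'etale by (L2). The subscheme $X$ is open and closed in $\psi^{-1}X'$, so after shrinking again they are equal.

We are reduced to the situation of Lemma~\ref{total}, which gives $\tilde\varphi$ and $\tilde X\cong\tilde{X'}$. On the zero section $\Omega_P|_{P'}=\Omega_{P'}\oplus N^\vee$. Take $a=a'\oplus\mathrm{id}_{N^\vee}$ and $\omega=\varphi^*\omega'$. Then $\tilde\omega=\tilde\varphi^*\tilde\omega'$. Writing $M$ for the transform of $N^\vee$, we get
\[
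\tilde\Omega|_{\tilde{P'}}=\tilde\Omega'\oplus M,\qquad
\cK=\cK'\oplus M|_{\tilde X},\qquad
\Phi|_{\tilde{P'}}=\Phi'\oplus M.
\]
For the last equality, both sides are subbundles by Lemma~\ref{Phi}. They agree over $(P')^\circ$, since $\sigma$ kills the conormal bundle of the invariant subscheme $P'$. The assertions follow from these three decompositions.

\emph{General case.} Let $X_i\subset P_i$ be presentations with groups $G_i$, for $i=1,2$. The group $G=G_1\times G_2$ acts on $Y=X_1\times_{\cM}X_2$, and $Y\to P_1\times P_2$ is affine. An ample bundle on $P_1\git G_1\times P_2\git G_2$ pulls back to a linearized ample bundle on $P_1\times P_2$. So equivariant coherent sheaves there are quotients of equivariant bundles, and $Y$ has a closed equivariant embedding into the total space $Q$ of a bundle on $P_1\times P_2$.

Each $G_i$ acts freely on $Y$. By (L1) it acts freely on a saturated neighbourhood of $Y$, which we again call $Q$, and $Q\to Q/G_i$ is a torsor. The maps
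\[
P_1\longleftarrow Q/G_2\longleftarrow Q\longrightarrow Q/G_1\longrightarrow P_2
\]
fall under Cases 2, 1, 1 and 2. Two choices of $Q$ are dominated by their fibre product over $P_1\times P_2$, so the resulting isomorphisms do not depend on $Q$.
\end{proof}

\subsection{The obstruction theory}

\begin{thm}\label{general}
Let $\theta$ be a critical tensor on $\cM$. Then \eqref{star} holds, and $(\Ob,\tilde\theta)$ is an obstruction tensor on $\tilde\cM$, independent of the presentation. In particular $\tilde\cM$ has a canonical semi-perfect obstruction theory of virtual dimension zero. Moreover:
\begin{enumerate}
\item over $\cM^s$, the pair $(\Ob,\tilde\theta)$ is $(\Omega_{\cM^s},\theta)$;
\item the construction of $(\tilde\cM,\Ob,\tilde\theta)$ commutes with restriction to fibres over $C$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(S,H,\omega)$ be a chart, with $U=Z(\omega)$. Zariski locally, the \'etale map $U\git H\to X\git G$ extends to an \'etale map to $P\git G$. This gives a presentation of $[U/H]$ for which all our constructions are pulled back from $\cM$. By Proposition~\ref{indep} we may compute them instead from the presentation $U\subset S$.

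In this presentation $\tilde U=Z(\tilde\omega)$. As $\omega$ is horizontal, $\tilde\omega$ is a section of the subbundle $\Phi$. As $\omega$ is almost closed, we may take $a=\nabla\omega$. Lemma~\ref{derivative}(2) then gives
\[
\cK=\im\nabla\tilde\omega\subset\Phi|_{\tilde U}.
\]
So \eqref{star} holds, and $(\Ob,\tilde\theta)=(\coker\nabla\tilde\omega,[\tilde\omega])$ for the section $\tilde\omega$ of $\Phi$ on the smooth Deligne--Mumford stack $[\tilde S/H]$. The rank of $\Phi$ is the dimension of this stack. Since the charts cover $\cM$, we have an obstruction tensor, and Lemma~\ref{tensor} applies.

Over the stable locus the transform is the identity, $\Phi=\Omega_{\cP}$, and $\cK=\ker(\Omega_P|_X\to\Omega_X)$. This gives (1).

For (2), the blowups and transforms commute with restriction to a fibre, and $s$, $a$ and $\omega$ restrict to admissible choices there. The restriction of $\Phi$ is the corresponding bundle for the fibre, since the two are subbundles which agree on a dense open set. Now apply \eqref{formula}.
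\end{proof}

\begin{exam}
Let $\bC^*$ act on the $(x,y)$-plane with weights $1$ and $-1$. Over $C=\Spec\bC[t]$ take $\omega=(xy-t)\,d(xy)$. Then $\tilde\cP$ is the $\xi$-line modulo $\mu_2$, with $xy=\xi^2$, and $\Phi$ is generated by $d(xy)$. So $\tilde\cM=[\{\xi^2=t\}/\mu_2]$. Every fibre has degree $1$, although $\cM_0$ has no stable point.
\end{exam}

\section{Generalized Donaldson--Thomas Invariants}\label{s:dt}

It remains to find a critical tensor on the stack of sheaves. Let $W\to C$ be a smooth polarized projective family of connected threefolds, with a trivialization of the relative canonical bundle. For a scheme $U$ we write $W_U=U\times W$.

Let $\cM$ be the rigidified stack of semistable sheaves on the fibres with a fixed Hilbert polynomial. By \cite[Section~4.3]{HL} it has a presentation $[X/\mathrm{PGL}_n]$. Here $X$ is open in a Quot scheme and closed in the semistable locus of some $\bP^N_C$, the quotient $X\git\mathrm{PGL}_n$ is projective over $C$, and $\cM^s$ is the locus of stable sheaves. The universal sheaf on $W_X$ is $\mathrm{GL}_n$-equivariant.

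\subsection{The tensor of Serre duality}
Let $\cE$ be a flat family of sheaves over an affine scheme $U$, and let $U$ be cut out by $I$ in a smooth affine scheme $V$. There are two standard classes \cite{Ill,HT},
\[
\ob\in\Ext^2(\cE,\cE\otimes I/I^2),\qquad \at\in\Ext^1(\cE,\cE\otimes\Omega_U).
\]
The first is the obstruction to extending $\cE$ over $\Spec\cO_V/I^2$. The second is the Atiyah class relative to $W_U\to W$; at a point of $U$ it gives the Kodaira--Spencer map. For an $\cO_U$-module $J$, the trivialization gives an isomorphism $\int_W\colon H^3(W_U,J)\to J$. Define
\begin{equation}\label{serre}
\theta_U=\int_W\tr(\ob\circ\at)\in I/I^2\otimes\Omega_U.
\end{equation}

The pushout of the extension $\cO_V/I^2$ along $d\colon I/I^2\to\Omega_V|_U$ is split. So $d_*\ob=0$, and $\theta_U$ lies in $T_1(U,\Omega_U)$. Both classes are functorial under base change. A map to $\cM$ is \'etale locally given by a family which is locally unique up to isomorphism, and \eqref{serre} depends only on the isomorphism class. Hence we obtain compatible sections $\theta_U$ for all $U\to\cM$. They are also compatible with restriction to the fibres $W_c$.

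\subsection{The Chern--Simons form}
Let $x\in U\subset S$ be a minimal slice, with group $H$ and ideal $I$. Let $\cE$ be the universal sheaf on $W_U$. In this subsection, invariance refers to the preimage of $H$ in $\mathrm{GL}_n$. This group is reductive, it acts on $\cE$, and it acts on $S$ through $H$.

\begin{lem}\label{CS}
After shrinking $C$ around the image of $x$, there is an invariant, horizontal, almost closed form $\omega\in I\Omega_S$ with $[\omega]=\theta_U$.
\end{lem}

\begin{proof}
\emph{An algebraic Dolbeault complex.} After shrinking $C$, a general projection gives a finite map $W\to\bP^3_C$. Let $j\colon Y\to W$ be the pullback of the complement of the incidence divisor in $\bP^3\times(\bP^3)^\vee$. Then $Y$ is affine and $j$ is a Zariski locally trivial $\mathbb A^3$-bundle. Let $(\cA,\bar\partial)$ be the pushforward of the de Rham complex of $j$. It lives in degrees $0$ to $3$.

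By the Poincar\'e lemma, $\cO_W\to\cA$ is locally an $\cO_W$-linear homotopy equivalence. As $Y$ is affine, tensoring with $\cA$ and taking global sections computes coherent cohomology on $W$ and on its affine base changes. In particular $\int_W$ is defined on all of $\Gamma(\cA^3)$, and it kills the image of $\bar\partial$.

Choose a finite equivariant locally free resolution $K\to\cE$. Then $K\otimes\cA$ is a flat resolution of $\cE$.

\emph{Extension to a thickening.} By the Artin--Rees lemma there is $k\geq3$ with
\begin{equation}\label{AR}
\sigma(\Omega_S)\cap(\fh^\vee\otimes I^k)\subset\sigma(I^2\Omega_S).
\end{equation}
Put $U_k=\Spec\cO_S/I^k$. On the affine scheme $U\times Y$, the graded bundle $j^*K$ is the image of an invariant idempotent on a trivial bundle. Idempotents lift along nilpotent surjections, so $j^*K$ extends to an equivariant graded bundle on $U_k\times Y$. This extends $K\otimes\cA$ to a graded projective $\cA$-module $\bar K$ on $W_{U_k}$.

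Projecting the trivial connection by the idempotent gives two invariant connections on $\bar K$. One is an $\cA$-linear connection $D$ along $U_k$. The other is an $\cO_{W_{U_k}}$-linear operator of degree one satisfying the Leibniz rule for $\bar\partial$. Over $U$, the latter differs from the differential of $K\otimes\cA$ by an invariant $\cA$-linear endomorphism. Adding an invariant lift of this endomorphism, we obtain an operator $\delta$ on $\bar K$ which extends that differential.

The operators $\delta^2$ and $\kappa=[D,\delta]$ are $\cA$-linear, of degrees $2$ and $1$. The first vanishes on $U$, and the second has values in $\Omega_{U_k}$. For an $\cA$-linear endomorphism $b$ of degree $2$, the supertrace satisfies $\str[\delta,b]=\bar\partial\str b$. Hence
\begin{equation}\label{stokes}
\int_W\str\,[\delta,b]=0.
\end{equation}
Let $\omega\in I\Omega_S$ be an invariant lift of the form
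\[
\int_W\str(\delta^2\kappa)\in I\Omega_{U_k}.
\]

\emph{The class of $\omega$.} The reduction of $\delta^2$ modulo $I^2$ is the square of a lift of the differential of a flat resolution of $\cE$. This is the usual cocycle representing $\ob$. The image of $\kappa$ over $U$ is the commutator of that differential with a connection on the terms. This is the usual cocycle representing $\at$. So $[\omega]=\theta_U$, after changing the sign of $\omega$ if the conventions require it.

\emph{Almost closedness.} Let $v$ and $w$ be arbitrary vector fields on $S$. Since $\delta^2$ vanishes on $U$ and $[D_v,\delta^2]=[\delta,\kappa_v]$, we have
\[
v(\omega(w))|_U=\int_W\str\big([\delta,\kappa_v]\,\kappa_w\big).
\]
By \eqref{stokes} with $b=\kappa_v\kappa_w$, this is symmetric in $v$ and $w$.

\emph{Horizontality.} Let $v$ lie in the Lie algebra, and let $L_v$ be its action on $\bar K$. It commutes with $\delta$, and $\mu=D_v-L_v$ is linear over $\cA$ and $\cO_{U_k}$. So $\kappa_v=[\mu,\delta]$, and modulo $I^k$
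\[
\omega(v)=\int_W\str\big(\delta^2[\mu,\delta]\big)=-\int_W\str\,[\delta,\delta^2\mu]=0.
\]
By \eqref{AR}, $\sigma(\omega)=\sigma(\eta)$ for an invariant $\eta\in I^2\Omega_S$. The form $\omega-\eta$ is horizontal, and has the same class and the same derivative along $U$ as $\omega$.
\end{proof}

\begin{prop}\label{sheaves}
The sections \eqref{serre} form a critical tensor on $\cM$.
\end{prop}

\begin{proof}
Take $\omega$ as in Lemma~\ref{CS}. It is enough to show that its coefficients generate $I$ at $x$. They then do so on a saturated affine neighbourhood of $x$, which is a chart.

If they do not, Nakayama's lemma gives a nonzero map of modules $\lambda\colon I\to\bC_x$, not necessarily equivariant, which kills them all. Since $[\omega]=\theta_U$, the class $\lambda_*\ob\in\Ext^2(\cE_x,\cE_x)$ pairs to zero with the image of the Kodaira--Spencer map $T_xU\to\Ext^1(\cE_x,\cE_x)$. This map is surjective because $U\to\cM$ is smooth. By Serre duality, $\lambda_*\ob=0$.

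So $\cE$ extends over $U'=\Spec\cO_S/\ker\lambda$. By smoothness of $U\to\cM$, there is a retraction $r\colon U'\to U$. The map $f\mapsto f|_{U'}-r^*(f|_U)$ is a derivation $\cO_S\to\bC_x$ which restricts to $\lambda$ on $I$. But $T_xS=T_xU$, so every such derivation kills $I$. This is a contradiction.
\end{proof}

\subsection{The invariant}
Let $C$ be a point, and replace $\cM$ by the open and closed substack of sheaves with Chern character $\gamma$.

\begin{thmdef}\label{DT}
The stack $\tilde\cM$ is proper and Deligne--Mumford, depends only on $\cM$, and is isomorphic to $\cM$ over $\cM^s$. It has a canonical semi-perfect obstruction theory of virtual dimension zero extending the usual one on $\cM^s$. We set $\mathrm{DT}_\gamma(W)=\deg\,[\tilde\cM]^{\vir}$.
\end{thmdef}

\begin{proof}
Combine Propositions~\ref{proper}, \ref{indep} and~\ref{sheaves} with Theorem~\ref{general}. Changing the trivialization of the canonical bundle multiplies $\theta$ by a constant, and gives an isomorphic pair $(\Ob,\tilde\theta)$.

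The usual theory on $\cM^s$ \cite{Tho,HT} has the relative sheaf $\mathcal Ext^2(\cE,\cE)$ as its obstruction sheaf, and its obstruction classes are induced by $\ob$. Serre duality identifies this sheaf with $\Omega_{\cM^s}$ by $e\mapsto\int_W\tr(e\circ\at)$, and this sends $\ob$ to $\theta$. So it agrees with ours by Theorem~\ref{general}(1).
\end{proof}

\begin{rmk}
We indicate how our data match those of \cite{KLS}; nothing in the proof depends on this. Their local models arise from $(S,\Omega_S,df)$ by transforms and slices. Passing to a slice divides the bundle by a subbundle which injects into $\fg^\vee$, so their reduced obstruction bundle is $\Phi$. Their comparison maps are induced by pullback of forms, as in Proposition~\ref{indep}. Their theory is thus the one attached to Example~\ref{dcrit}. For sheaves, that tensor and \eqref{serre} are both, up to a nonzero constant, the image in $T_1(U,\Omega_U)$ of the $2$-form of \cite{PTVV}. One evaluates this form in a Darboux chart for the first, and as the trace of the square of the Atiyah class for the second.
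\end{rmk}

\section{Deformation Invariance}\label{s:def}

Since everything above was done over $C$, it only remains to apply Theorem~\ref{CL}.

\begin{thm}\label{definv}
Let $\{W_c\}$ be a smooth polarized projective family of Calabi--Yau threefolds, and let $\gamma_c\in H^*(W_c,\mathbb Q)$ be a flat family of classes on an analytic open subset of the base. Then $\mathrm{DT}_{\gamma_c}(W_c)$ is locally constant.
\end{thm}

\begin{proof}
We may assume that the base is a smooth affine curve $C$ and that the relative canonical bundle is trivial. Let $\cM\to C$ be as at the start of Section~\ref{s:dt}, for the Hilbert polynomial of $\gamma_c$. By Propositions~\ref{proper} and~\ref{sheaves} and Theorem~\ref{general}, the stack $\tilde\cM$ is proper over $C$. It has a relative semi-perfect obstruction theory, whose restriction to $\tilde\cM_c$ is the one constructed from $W_c$. By Theorem~\ref{CL},
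\[
[\tilde\cM_c]^{\vir}=c^![\tilde\cM]^{\vir}.
\]
The pushforward of $[\tilde\cM]^{\vir}$ to the coarse moduli space is a rational combination of curves which are proper over $C$. Over a small disc in $C$, the sheaves with Chern character $\gamma_c$ form an open and closed subset. So $\mathrm{DT}_{\gamma_c}(W_c)$ is the degree over the disc of the part of this $1$-cycle lying in that subset, with vertical curves contributing zero. This degree does not depend on $c$.
\end{proof}

Theorem-Definition~\ref{DT} and Theorem~\ref{definv} together prove Theorem~\ref{main}.

\begin{thebibliography}{BBBBJ15}

\bibitem[Beh09]{Beh}
K.~Behrend. Donaldson--Thomas type invariants via microlocal geometry. \emph{Ann. of Math. (2)}, 170(3):1307--1338, 2009.

\bibitem[BF97]{BF}
K.~Behrend and B.~Fantechi. The intrinsic normal cone. \emph{Invent. Math.}, 128(1):45--88, 1997.

\bibitem[BBBBJ15]{BBBBJ}
O.~Ben-Bassat, C.~Brav, V.~Bussi, and D.~Joyce. A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications. \emph{Geom. Topol.}, 19(3):1287--1359, 2015.

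\bibitem[Blo10]{Blo}
J.~Block. Duality and equivalence of module categories in noncommutative geometry. In \emph{A celebration of the mathematical legacy of Raoul Bott}, CRM Proc. Lecture Notes 50, pages 311--339. Amer. Math. Soc., 2010.

\bibitem[CL11]{CL}
H.-L.~Chang and J.~Li. Semi-perfect obstruction theory and Donaldson--Thomas invariants of derived objects. \emph{Comm. Anal. Geom.}, 19(4):807--830, 2011.

\bibitem[Dr\'e04]{Dre}
J.-M.~Dr\'ezet. Luna's slice theorem and applications. In \emph{Algebraic group actions and quotients}, pages 39--90. Hindawi, 2004.

\bibitem[ER21]{ER}
D.~Edidin and D.~Rydh. Canonical reduction of stabilizers for Artin stacks with good moduli spaces. \emph{Duke Math. J.}, 170(5):827--880, 2021.

\bibitem[FHK19]{FHK}
G.~Faonte, B.~Hennion, and M.~Kapranov. Higher Kac--Moody algebras and moduli spaces of $G$-bundles. \emph{Adv. Math.}, 346:389--466, 2019.

\bibitem[HRS22]{HRS}
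J.~Hekking, D.~Rydh, and M.~Savvas. Stabilizer reduction for derived stacks and applications to sheaf-theoretic invariants. arXiv:2209.15039.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn. \emph{The geometry of moduli spaces of sheaves}. Cambridge University Press, second edition, 2010.

\bibitem[HT10]{HT}
D.~Huybrechts and R.~P.~Thomas. Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes. \emph{Math. Ann.}, 346(3):545--569, 2010.

\bibitem[Ill71]{Ill}
L.~Illusie. \emph{Complexe cotangent et d\'eformations I}. Lecture Notes in Math. 239. Springer, 1971.

\bibitem[Jou73]{Jou}
J.-P.~Jouanolou. Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique. In \emph{Algebraic $K$-theory I}, Lecture Notes in Math. 341, pages 293--316. Springer, 1973.

\bibitem[Joy15]{Joy}
D.~Joyce. A classical model for derived critical loci. \emph{J. Differential Geom.}, 101(2):289--367, 2015.

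\bibitem[JS12]{JS}
D.~Joyce and Y.~Song. A theory of generalized Donaldson--Thomas invariants. \emph{Mem. Amer. Math. Soc.}, 217(1020), 2012.

\bibitem[KL13]{KL}
Y.-H.~Kiem and J.~Li. A wall crossing formula of Donaldson--Thomas invariants without Chern--Simons functional. \emph{Asian J. Math.}, 17(1):63--94, 2013.

\bibitem[KLS24]{KLS}
Y.-H.~Kiem, J.~Li, and M.~Savvas. Generalized Donaldson--Thomas invariants via Kirwan blowups. \emph{J. Differential Geom.}, 127(3):1149--1205, 2024. arXiv:1712.02544.

\bibitem[Kir85]{Kir}
F.~C.~Kirwan. Partial desingularisations of quotients of nonsingular varieties and their Betti numbers. \emph{Ann. of Math. (2)}, 122(1):41--85, 1985.

\bibitem[LT98]{LT}
J.~Li and G.~Tian. Virtual moduli cycles and Gromov--Witten invariants of algebraic varieties. \emph{J. Amer. Math. Soc.}, 11(1):119--174, 1998.

\bibitem[Lun73]{Lun}
D.~Luna. Slices \'etales. \emph{Bull. Soc. Math. France, M\'emoire} 33:81--105, 1973.

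\bibitem[PTVV13]{PTVV}
T.~Pantev, B.~To\"en, M.~Vaqui\'e, and G.~Vezzosi. Shifted symplectic structures. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 117:271--328, 2013.

\bibitem[Rei89]{Rei}
Z.~Reichstein. Stability and equivariant maps. \emph{Invent. Math.}, 96(2):349--383, 1989.

\bibitem[Sav23]{Sav}
M.~Savvas. Intrinsic stabilizer reduction and generalized Donaldson--Thomas invariants. \emph{J. Inst. Math. Jussieu}, 22(4):1987--2025, 2023.

\bibitem[Tho00]{Tho}
R.~P.~Thomas. A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on $K3$ fibrations. \emph{J. Differential Geom.}, 54(2):367--438, 2000.

\bibitem[Tod18]{Tod}
Y.~Toda. Moduli stacks of semistable sheaves and representations of Ext-quivers. \emph{Geom. Topol.}, 22(5):3083--3144, 2018.

\end{thebibliography}

\end{document}
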